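\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent Proof:}{\hfill$\Box$\medskip}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Exact Boundary Behaviors for All Permutation Sums of On-shell and Off-shell Yang-Mills Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we determine the exact large $z$ power, under a BCFW shift in Feynman gauge, of every linear combination of color ordered Yang-Mills tree amplitudes with constant coefficients. The power depends only on the largest $m$ for which the combination is a sum of $m$-fold shuffles. It is $2-m$ when all legs are on shell, $\max(2-m,-1)$ when only the shifted legs are required to be on shell, and $\max(2-m,0)$ for general off-shell amplitudes. On shell this extends the known results for permutation and cyclic sums and proves that no other improved sums exist. Off shell it shows where the improvement stops, and we give the obstructions in closed form. The proof combines an exact reduction of the Feynman gauge vertices with a permutation sum theorem valid to all orders in $1/z$. We also prove that, for non-adjacent shifts, the component along the shift vector decays as $z^{-2}$ with all legs off shell, which gives an off-shell bonus relation.
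\end{abstract}

\maketitle

\section{Introduction}

BCFW recursion \cite{BCF,BCFW} reconstructs a tree amplitude from its poles under a complex shift of two momenta. Its essential input is the boundary behavior, the growth of the amplitude at large shift parameter $z$. Decay as $z^{-1}$ gives a recursion relation, and faster decay gives further identities such as the BCJ relations \cite{BCJ,FHJ}. The same information is wanted for amplitudes with off-shell legs, from which currents and loop integrands are built.

For on-shell gluons the boundary behavior was derived with the background field method in \cite{AHK}. The boundary terms were written as operators in \cite{JinFeng}, and the leading one as a Wilson line in \cite{HJL}. Boels and Isermann \cite{BI} conjectured that permutation and cyclic sums of color orderings decay faster than single orderings. Du, Feng and Fu \cite{DFF1,DFF2} proved this from the BCJ relations and added a family of partially ordered sums; see also \cite{BI2}. Related enhancements occur for scalar amplitudes and wavefunctions with hidden zeros \cite{Rodina,LiRodina}. Less is known off shell. Shifts of two gluons produced by light-like sources were studied in \cite{Gelis}. For general off-shell amplitudes in Feynman gauge, Zhang and Chen \cite{ZC} found the tensor structure at orders $z^1$ and $z^0$, and the schematic form of the off-shell terms at order $z^{-1}$. They suggested extending their permutation sum theorem to the sums of \cite{BI}. This leaves two questions. Which sums of orderings have improved boundary behaviors? How much of the improvement survives off shell?

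We answer both questions at tree level. In Section~\ref{sec:results} we state the results and their consequences. In Section~\ref{sec:reduce} we turn the reduced vertices of \cite{ZC}, which are accurate through order $z^0$, into an exact identity. In Section~\ref{sec:sums} we prove a permutation sum theorem to all orders, derive the boundary behaviors from it, and show that none of them can be improved.

\section{Boundary Behaviors and a Bonus Relation for General Off-shell Amplitudes}\label{sec:results}

We consider amputated color ordered tree amplitudes in Feynman gauge, with complex momenta in $d\ge4$ dimensions. Overall normalizations depending only on the number of legs are dropped. The legs $l$ and $r$ are shifted,
\begin{equation}
\hat k_l=k_l-z\eta,\qquad \hat k_r=k_r+z\eta,\qquad \eta^2=\eta\cdot k_l=\eta\cdot k_r=0 .
\end{equation}
The un-shifted legs form the set $N=\{1,\dots,n\}$, $n\ge2$, and carry momenta $k_i$ and vectors $\epsilon_i$. We write $k_S=\sum_{i\in S}k_i$, so that $\eta\cdot k_N=0$. The kinematics is always generic in the sense that
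\begin{equation}\label{generic}
\eta\cdot k_S\neq0\quad(\emptyset\ne S\subsetneq N),\qquad k_S^2\ne0\quad(|S|\ge2).
\end{equation}
As in \cite{ZC}, the vectors on the shifted legs obey
\begin{equation}\label{transverse}
\hat k_l\cdot\hat\epsilon_l=\hat k_r\cdot\hat\epsilon_r=0 ,
\end{equation}
and the amplitude is $\M=\hat\epsilon_l^\mu\M_{\mu\nu}\hat\epsilon_r^\nu$. The sign $\simeq$ means equality after this contraction. We distinguish three classes of kinematics:
\begin{itemize}
\item[(I)] all legs are on shell, $k_l^2=k_r^2=k_i^2=k_i\cdot\epsilon_i=0$;
\item[(II)] $k_l^2=k_r^2=0$, while $k_i$ and $\epsilon_i$ are arbitrary;
\item[(III)] $k_l^2$, $k_r^2$, $k_i$ and $\epsilon_i$ are all arbitrary.
\end{itemize}

A word is an ordered list of distinct un-shifted legs. The shuffle $\alpha\sh\beta$ is the sum of all interleavings of the words $\alpha$ and $\beta$, and $\beta^T$ is the reverse of $\beta$. The Kleiss-Kuijf relation \cite{KK},
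\begin{equation}\label{KK}
\M(l,\alpha,r,\beta)=(-1)^{|\beta|}\M(l,\alpha\sh\beta^T,r),
\end{equation}
holds off shell, as we recall in Section~\ref{sec:reduce}. Every combination of color orderings with constant coefficients can therefore be written as
\begin{equation}
\M(c)=\sum_w c_w\,\M(l,w,r),\qquad c=\sum_w c_w\,w ,
\end{equation}
where $w$ runs over the $n!$ orderings of $N$.

Let $I^m$ be the span of the shuffles $\alpha_1\sh\cdots\sh\alpha_m$ of $m$ non-empty words which partition $N$. Then $I^1\supset I^2\supset\cdots\supset I^n$. The \emph{depth} of $c\ne0$ is the largest $m$ with $c\in I^m$. An adjacent shift has depth 1, a non-adjacent shift has depth 2, and the sum over all orderings has depth $n$.

We say that $c$ has \emph{exponent} $\gamma$ in a class if $\gamma$ is the smallest integer such that $\M(c)=\Ord(z^\gamma)$ throughout that class, for all $\hat\epsilon_{l,r}$ which are rational in $z$ and bounded at infinity. For vectors that grow or decay with $z$, one adds their degrees to this bound. Our main result, Theorem~\ref{thm:main}, is that every $c$ of depth $m$ has exactly the following behavior $z^\gamma$:
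\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
 &\ m=1\ &\ m=2\ &\ m=3\ &\ m\ge4\ \\ \hline
\text{(I) all legs on shell}& z& z^0& z^{-1}& z^{2-m}\\ \hline
\text{(II) shifted legs on shell}\ & z& z^0& z^{-1}& z^{-1}\\ \hline
\text{(III) general off-shell}& z& z^0& z^{0}& z^{0}
\end{array}
\end{equation}
In class (I) we also obtain the tensor structure,
\begin{equation}\label{onshell}
\M_{\mu\nu}(c)\simeq z^{2-m}\Big[a_0\,g_{\mu\nu}+\frac{a_1g_{\mu\nu}+B_{\mu\nu}}{z}+\Ord(z^{-2})\Big],\qquad B_{\mu\nu}=-B_{\nu\mu}.
\end{equation}
In class (III), for every $c\in I^2$ and hence for every non-adjacent shift, we prove
\begin{equation}\label{etaeta}
\eta^\mu\eta^\nu\M_{\mu\nu}(c)=\Ord(z^{-2}).
\end{equation}
These statements have three consequences.

First, the on-shell sums with exponent at most $2-m$ are exactly the non-zero elements of $I^m$. By Lemma~\ref{lem:dual} below,
\begin{equation}\label{count}
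\dim I^m=\sum_{j=m}^n\genfrac{[}{]}{0pt}{}{n}{j},
\end{equation}
where the unsigned Stirling number $\genfrac{[}{]}{0pt}{}{n}{j}$ counts permutations of $n$ objects with $j$ cycles. The sums of \cite{BI,DFF1,DFF2} are special cases: a permutation sum is a shuffle of single legs, and a cyclic sum of two or more legs is a sum of two-fold shuffles. For $m\ge4$ all those families have a block consisting of a single leg. Here no such block is needed. For example, $(12)\sh(34)\sh(56)\sh(78)$ has exponent $-2$, and the alternating sum $\sum_w\mathrm{sgn}(w)\,w$ has exponent $2-\lceil n/2\rceil$.

Second, this hierarchy does not extend to off-shell amplitudes in Feynman gauge. In class (III) no combination of orderings has a smaller exponent than a single non-adjacent shift. In class (II) exactly one more power can be gained. The obstructions are given in (\ref{z0}) and (\ref{E}).

Third, (\ref{etaeta}) improves by one power the bound $z^{-1}$ found in \cite{ZC} for the same component. Let $f(z)=\eta^\mu\eta^\nu\M_{\mu\nu}(l,\alpha,r,\beta)$ with $\alpha,\beta$ non-empty, and assume its poles are distinct. Near a pole, $f\sim\mathcal R_S/(\hat k_r+k_S)^2$. Here $\mathcal R_S$ is the product of the two off-shell sub-amplitudes, joined by the numerator of the Feynman propagator and evaluated at the pole. The residue theorem for $f(z)/z$ and for $f(z)$ gives
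\begin{equation}\label{bonus}
f(0)=\sum_S\frac{\mathcal R_S}{(k_r+k_S)^2},\qquad\qquad \sum_S\frac{\mathcal R_S}{\eta\cdot k_S}=0 .
\end{equation}
The first equation is the usual recursion. The second is a bonus relation which holds with every external leg off shell, and it can be used to remove any one term from the first.

\section{Exact Amplitudes with Reduced Vertices}\label{sec:reduce}

We first set up a notation in which the line joining the shifted legs is a product of operators, as in \cite{AHK,JinFeng}.

Assign a letter $t_i$ to each un-shifted leg. The letters do not commute, and any product containing a letter twice is zero, so all series in the letters terminate. A \emph{Lie element} is a linear combination of letters and their nested commutators. The momentum operator $P$ obeys $[P_\mu,t_i]=k_{i\mu}t_i$, and we put $\hat P=P+z\eta$. For Lie elements $A_\mu$ define
\begin{equation}
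D_\mu=\hat P_\mu+A_\mu,\qquad F_{\mu\nu}=[D_\mu,D_\nu],\qquad J_\mu=[D^\nu,F_{\nu\mu}] .
\end{equation}
Both $F$ and $J$ are Lie elements independent of $z$. The Berends-Giele recursion \cite{BG} is the Feynman gauge field equation (see \cite{MS} for this formulation),
\begin{equation}\label{eom}
J_\mu+[P_\mu,[P^\nu,A_\nu]]=\sum_i k_i^2\epsilon_{i\mu}t_i,\qquad A_\mu=\sum_i\epsilon_{i\mu}t_i+\text{longer words}.
\end{equation}
Its nonlinear terms are commutators, so its solution is indeed a Lie element. It is the sum of all trees that can be attached to the shifted line.

Linearizing (\ref{eom}) gives the inverse propagator of that line,
\begin{equation}\label{H}
H_{\mu\nu}=\Delta_{\mu\nu}-D_\mu D_\nu+\hat P_\mu\hat P_\nu,\qquad \Delta_{\mu\nu}=D^2g_{\mu\nu}+2F_{\mu\nu}.
\end{equation}
We multiply such operators as matrices in the Lorentz indices. The operator $\Delta$ is that of background Feynman gauge, and its vertices are the reduced vertices of \cite{ZC}. For $L=\hat P^2+V$, where every term of $V$ contains a letter, set
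\begin{equation}\label{T}
G=\frac1{\hat P^2},\qquad T[L]=V-VGV+VGVGV-\cdots=\hat P^2-\hat P^2L^{-1}\hat P^2 .
\end{equation}
For an operator $O$, the symbol $\la w,O\ra$ means: move every $P$ to the right, set $P=k_r$, and take the coefficient of $t_w=t_{w_1}t_{w_2}\cdots$. It is extended linearly in $w$. Then
\begin{equation}\label{MT}
\M_{\mu\nu}(c)=\la c,T[H]_{\mu\nu}\ra .
\end{equation}
To see this, add the leg $r$ to (\ref{eom}). The part of the solution linear in $t_r$ obeys the linearized equation, with each $t_i$ acting by commutator. After amputation it is $-\sum_w\la w,T[H]\ra\hat\epsilon_r\,[t_{w_1},[\cdots,[t_{w_n},t_r]]]$. The coefficient of $t_wt_r$ gives (\ref{MT}), and the coefficient of $t_\alpha t_rt_\beta$ gives (\ref{KK}).

In $\la c,\cdot\ra$, a factor $\hat P$ at the far left equals $-\hat k_l$, and one at the far right equals $\hat k_r$. A factor $G$ with letters on both sides will be called \emph{internal}. It equals $1/(\hat k_r+k_S)^2$ for some $\emptyset\ne S\subsetneq N$. By (\ref{generic}) it is $\Ord(z^{-1})$, and it stays finite when $k_l^2$ or $k_r^2$ vanishes.

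\subsection{Exact Reduction}

Two lemmas are needed. Let $K_{\mu\nu}=\Delta_{\mu\nu}-D_\mu D_\nu$.

\begin{lemma}[Ward identities]\label{lem:ward}
We have $K_{\mu\nu}D^\nu=J_\mu$ and $D^\mu K_{\mu\nu}=J_\nu$. If all un-shifted legs are on shell, then $J=0$.
\end{lemma}
\begin{proof}
The two identities follow from
\[
[D^2,D_\mu]=J_\mu+2F_{\nu\mu}D^\nu=2D^\nu F_{\nu\mu}-J_\mu .
\]
Computing $D^\mu K_{\mu\nu}D^\nu$ in both ways gives $[D^\mu,J_\mu]=0$. On shell, (\ref{eom}) says $J_\mu=-[P_\mu,\chi]$ with $\chi=[P^\nu,A_\nu]$. Hence $k_w^2\la w,\chi\ra=-\la w,[A^\mu,[P_\mu,\chi]]\ra$, where $k_w$ is the total momentum of $w$. The right side involves $\chi$ only on shorter words. Since $\la i,\chi\ra=k_i\cdot\epsilon_i=0$, induction and (\ref{generic}) give $\chi=0$.
\end{proof}

\begin{lemma}[Change of variables]\label{lem:dress}
Let $L'^{-1}=(1+u)L^{-1}(1+\bar u)$, where every term of $u$ and $\bar u$ contains a letter. Then
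\begin{equation}\label{dress}
T[L']=(1+\hat P^2uG)\,T[L]\,(1+G\bar u\hat P^2)-\hat P^2u-\bar u\hat P^2-\hat P^2uG\bar u\hat P^2 .
\end{equation}
\end{lemma}
\begin{proof}
Insert $L^{-1}=G-GT[L]G$ into $T[L']=\hat P^2-\hat P^2(1+u)L^{-1}(1+\bar u)\hat P^2$ and expand.
\end{proof}

Let $Q=\hat P\cdot D$ and $\bar Q=D\cdot\hat P$ be the Faddeev-Popov operator and its transpose, and define
\begin{align}
\Sigma_{\mu\nu}&=J_\mu Q^{-1}A_\nu+A_\mu\bar Q^{-1}J_\nu+A_\mu\bar Q^{-1}(D\cdot J)Q^{-1}A_\nu,\label{Sigma}\\
\rho_{\mu\nu}&=g_{\mu\nu}+A_\mu Q^{-1}A_\nu,\qquad \bar\rho_{\mu\nu}=g_{\mu\nu}+A_\mu\bar Q^{-1}A_\nu .\label{rho}
\end{align}
When $Q^{-1}$ and $\bar Q^{-1}$ are expanded in $A$, all propagators in these operators are internal.

\begin{theorem}\label{thm:reduce}
For all $z$, and with any legs off shell,
\begin{equation}\label{reduce}
\M_{\mu\nu}(c)\simeq\big\la c,\,T[\bar\rho^{-1}(\Delta+\Sigma)\rho^{-1}]_{\mu\nu}\big\ra .
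\end{equation}
\end{theorem}
\begin{proof}
{\bf Step 1.} Put $R_{\mu\nu}=g_{\mu\nu}+D_\mu Q^{-1}A_\nu$ and $\bar R_{\mu\nu}=g_{\mu\nu}+A_\mu\bar Q^{-1}D_\nu$. Then $\hat P^\mu R_{\mu\nu}=D_\nu$ and $\bar R_{\mu\nu}\hat P^\nu=D_\mu$. The gauge fixing term $\hat P_\mu\hat P_\nu$ of $H$ therefore contributes $D_\mu D_\nu$ to $\bar RHR$.

{\bf Step 2.} By Lemma~\ref{lem:ward}, $(KR)_{\mu\nu}=K_{\mu\nu}+J_\mu Q^{-1}A_\nu$. Multiplying by $\bar R$ and using the lemma again gives $\bar RKR=K+\Sigma$. With Step 1 this yields $\bar RHR=\Delta+\Sigma$, that is,
\[
H^{-1}=R\,(\Delta+\Sigma)^{-1}\bar R .
\]

{\bf Step 3.} Apply Lemma~\ref{lem:dress} with $1+u=R$ and $1+\bar u=\bar R$. In (\ref{dress}), $u$ occurs only through a factor $\hat P^2u$ at the far left. We have
\[
\hat P^2(R-\rho)_{\mu\nu}=\hat P_\mu\,(1+\hat P\cdot A\,G)^{-1}A_\nu .
\]
This contains only internal propagators, and it is annihilated by $\hat\epsilon_l^\mu$ because of (\ref{transverse}). So $R$ may be replaced by $\rho$. The mirror argument replaces $\bar R$ by $\bar\rho$, and Lemma~\ref{lem:dress} then gives (\ref{reduce}). All propagators in the retained and the discarded terms are internal, so the result also holds at $k_l^2=0$ or $k_r^2=0$.
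\end{proof}

\subsection{Application}

Each vertex is $\Ord(z)$ and each internal propagator is $\Ord(z^{-1})$. Hence $Q^{-1}$ and $\bar Q^{-1}$ are $\Ord(z^{-1})$ in (\ref{Sigma}) and (\ref{rho}), and so are $\Sigma$, $\rho-1$ and $\bar\rho-1$. Equations (\ref{T}) and (\ref{dress}) then give $\M_{\mu\nu}(c)\simeq\la c,T[\Delta]_{\mu\nu}\ra+\Ord(z^{-1})$, which is the reduced vertex theorem of \cite{ZC}. We now evaluate the two leading orders.

Write $\pi=\eta\cdot P$ and $b=\eta\cdot A$. The Wilson line $W=1+\cdots$ is defined by
\begin{equation}\label{Wdef}
(\pi+b)W=W\pi+\omega ,
\end{equation}
where $\omega$ contains only words of length $n$. For $0<|w|<n$ this is the recursion $\la w,W\ra=-\la w,bW\ra/\eta\cdot k_w$. For $|w|=n$ it gives $\la w,\omega\ra=\la w,bW\ra$ and leaves $\la w,W\ra$ free. The field $\tilde A=W^{-1}DW-\hat P$ obeys $\eta\cdot\tilde A=\omega$. Therefore, in
\[
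W^{-1}\Delta W=\hat P^2+\tilde V,\qquad \tilde V=(\hat P\cdot\tilde A+\tilde A\cdot\hat P+\tilde A^2)\,g+2W^{-1}FW ,
\]
the vertices with fewer than $n$ letters do not depend on $z$. Thus $T[W^{-1}\Delta W]=\tilde V+\Ord(z^{-1})$. Lemma~\ref{lem:dress}, with $1+u=W$ and $1+\bar u=W^{-1}$, gives
\begin{align}\label{adjacent}
\M_{\mu\nu}(c)\simeq{}& g_{\mu\nu}\big\la c,\;2z\omega+(k_r-k_l)\cdot\tilde A+\tilde A^2-k_l^2W-k_r^2W^{-1}\big\ra\nonumber\\
&+2\la c,W^{-1}F_{\mu\nu}W\ra+\Ord(z^{-1}).
\end{align}
The first term is the Wilson line operator found on shell in \cite{HJL}. Equation (\ref{adjacent}) gives all the non-decaying terms of a general off-shell amplitude.

\section{Amplitudes for General Permutation Sums}\label{sec:sums}

\subsection{Permutation Sums to All Orders}

We begin with a standard fact about free Lie algebras \cite{Reutenauer} and include its short proof. Let $\mathcal U_j$ be the span of products of at most $j$ Lie elements.

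\begin{lemma}\label{lem:dual}
A combination $c$ lies in $I^m$ if and only if $\la c,\mathcal U_{m-1}\ra=0$, and (\ref{count}) holds. If $x$ is a product of exponentials of Lie elements, then $\la\alpha_1\sh\cdots\sh\alpha_m,x\ra=\prod_j\la\alpha_j,x\ra$.
\end{lemma}
\begin{proof}
Let $\delta$ be the homomorphism from the free algebra on the letters to its $m$-th tensor power which sends $t_i$ to the sum of its copies in the $m$ slots. Then $\la\alpha_1\sh\cdots\sh\alpha_m,x\ra$ is the coefficient of $t_{\alpha_1}\otimes\cdots\otimes t_{\alpha_m}$ in $\delta x$. Every Lie element $\ell$ is also sent to the sum of its copies. Hence $\delta e^\ell=e^\ell\otimes\cdots\otimes e^\ell$, which proves the last statement. A product of fewer than $m$ Lie elements leaves a slot empty, so $\la I^m,\mathcal U_{m-1}\ra=0$.

Conversely, let $x$ consist of words of length $n$, with $\la I^m,x\ra=0$. Suppose $x\in\mathcal U_j$ with $j\ge m$. Write $x=\sum\ell_1\cdots\ell_j$ modulo $\mathcal U_{j-1}$, where in each term the letters of the factors partition $N$. Since $I^j\subset I^m$, the symmetrization of $\sum\ell_1\otimes\cdots\otimes\ell_j$ vanishes. Reordering a product of $j$ Lie elements changes it by an element of $\mathcal U_{j-1}$, so multiplying out gives $j!\,x\in\mathcal U_{j-1}$. Descending from $j=n$ gives $x\in\mathcal U_{m-1}$. Thus $I^m$ and the length $n$ part of $\mathcal U_{m-1}$ are annihilators of each other.

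There are $(s-1)!$ independent Lie elements containing $s$ given letters once each. By the Poincar\'e-Birkhoff-Witt theorem, $\dim I^m/I^{m+1}$ is then the sum of $\prod_j(|S_j|-1)!$ over partitions of $N$ into $m$ sets $S_j$. This sum is $\genfrac{[}{]}{0pt}{}{n}{m}$.
\end{proof}

So the depth of $c$ is the least number of Lie elements whose product can pair non-trivially with $c$. This explains the examples of Section~\ref{sec:results}. A cyclic sum annihilates commutators, so its depth is at least 2. Pairing with the alternating sum makes the letters anticommute. Then only letters and simple commutators survive, so the depth is $\lceil n/2\rceil$.

We must therefore bound the number of Lie factors at each order in $1/z$. As a first example, consider the terms of $T[W^{-1}\Delta W]$ with two vertices. Each vertex is at most quadratic in $\tilde A$, so power counting allows four factors at order $z^{-1}$. Let $\tilde V_S$ be the part of $\tilde V$ whose letters form the set $S$. Since $\eta\cdot k_{N\setminus S}=-\eta\cdot k_S$,
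\begin{equation}
-\sum_S\frac{\tilde V_{N\setminus S}\tilde V_S}{2z\,\eta\cdot k_S}=-\sum_S\frac{[\tilde V_{N\setminus S},\tilde V_S]}{4z\,\eta\cdot k_S},
\end{equation}
and the commutator removes one factor. To repeat this at every order we use successive similarity transformations of Schrieffer-Wolff type \cite{SW}. The idea that nested commutators explain cancellations along a hard line is due, in the eikonal approximation, to Lam and Liu \cite{LamLiu}. It also underlies the classical limit of the Magnus expansion \cite{KKKL}. Here we count color, spin, momentum and $z$ together, and make no eikonal approximation.

Call a Lie element, a constant antisymmetric Lorentz matrix, or a component of $P$ a \emph{generator}. Let $\mathcal F_p$ be the span of products of at most $p$ generators, with $\mathcal F_0=\mathbb C$ and $\mathcal F_p=0$ for $p<0$. The commutator of two generators is a generator or zero, so $[\mathcal F_p,\mathcal F_{p'}]\subset\mathcal F_{p+p'-1}$. We say that a large $z$ expansion $\sum_jz^jO_j$ has \emph{weight} $p$ if $O_j\in\mathcal F_{p-j}$ for all $j$. If $O$ and $O'$ have weights $p$ and $p'$, then
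\begin{equation}\label{rule}
OO'\ \text{has weight}\ p+p',\qquad [O,O']\ \text{has weight}\ p+p'-1 .
\end{equation}
Each $D_\mu$ has weight 1. The matrix $F$ is a sum of Lie elements times antisymmetric matrices. Hence $\Delta$ has weight 2.

\begin{theorem}\label{thm:normal}
For arbitrary Lie elements $A_\mu$ there is an invertible operator $U$ such that
\begin{equation}\label{normal}
U^{-1}\Delta U=\hat P^2+\Omega ,
\end{equation}
where $\Omega$ has weight 2 and contains only words of length $n$. The operators $U^{\pm1}$ and $\Omega$ are rational in $z$ and $P$, with denominators of the form $2z\,\eta\cdot k_S+\Ord(1)$, $\emptyset\ne S\subsetneq N$. Moreover:
\begin{itemize}
\item[(a)] $U=W+\Ord(z^{-1})$, where $W$ is a product of exponentials of Lie elements and solves (\ref{Wdef}) with $\omega$ a Lie element;
\item[(b)] the $z^{-1}$ coefficients of $U^{\pm1}$ are sums of a metric term and an antisymmetric term.
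\end{itemize}
\end{theorem}
\begin{proof}
{\bf Step 1.} Suppose $L=\hat P^2+V$ has weight 2, and $V$ contains only words of length at least $s$, with $s<n$. This holds for $L=\Delta$ and $s=1$. The part $V_S$ with letters $S$ also has weight 2, and
\[
[\hat P^2,V_S]=V_S\,\kappa_S,\qquad \kappa_S=2z\,\eta\cdot k_S+2k_S\cdot P+k_S^2 .
\]
For $|S|=s$, condition (\ref{generic}) allows the expansion
\[
\kappa_S^{-1}=\sum_{j\ge0}\frac{(-2k_S\cdot P-k_S^2)^j}{(2z\,\eta\cdot k_S)^{j+1}},
\]
which has weight $-1$. Hence $X_s=-\sum_{|S|=s}V_S\,\kappa_S^{-1}$ has weight 1, and $[\hat P^2,X_s]=-\sum_{|S|=s}V_S$.

{\bf Step 2.} By (\ref{rule}), every term of the finite series
\[
e^{-X_s}Le^{X_s}=L+[L,X_s]+\tfrac12[[L,X_s],X_s]+\cdots
\]
has weight 2. The words of length $s$ occur only in $V+[\hat P^2,X_s]$, where they cancel. So the hypothesis of Step 1 now holds with $s+1$ in place of $s$. After $n-1$ steps we obtain (\ref{normal}) with $U=e^{X_1}\cdots e^{X_{n-1}}$. The only denominators are the $\kappa_S$, with $P$ translated by sums of un-shifted momenta.

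{\bf Step 3.} Every term of $X_s$ contains a letter, so at least one of its generators is a Lie element. Since $X_s$ has weight 1, it has no positive power of $z$, its $z^0$ coefficient is a Lie element, and its $z^{-1}$ coefficient contains at most one antisymmetric matrix. This proves (b), and shows that the limit $W$ of $U$ is a product of exponentials of Lie elements. In the same way $\Omega=2z\omega+\Ord(1)$ with $\omega$ a Lie element. The order $z$ part of $\Delta U=U(\hat P^2+\Omega)$ is (\ref{Wdef}), which proves (a).
\end{proof}

From now on $W$ denotes this particular solution of (\ref{Wdef}).

\begin{corollary}\label{cor:master}
Let $u=\rho U-1$, $\bar u=U^{-1}\bar\rho-1$ and $\tau=T[\hat P^2+U^{-1}\Sigma U]$. For all $z$, and with any legs off shell,
\begin{equation}\label{master}
\M_{\mu\nu}(c)\simeq\big\la c,\ \Omega+(1+k_l^2uG)\,\tau\,(1+k_r^2G\bar u)-k_l^2u-k_r^2\bar u-k_l^2k_r^2\,uG\bar u\big\ra_{\mu\nu}.
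\end{equation}
If $c\in I^m$, then $\la c,\Omega_{\mu\nu}\ra$ has the form of the right side of (\ref{onshell}), whether or not the legs are on shell.
\end{corollary}
\begin{proof}
By (\ref{normal}),
\[
\rho(\Delta+\Sigma)^{-1}\bar\rho=(1+u)(\hat P^2+\Omega+U^{-1}\Sigma U)^{-1}(1+\bar u).
\]
The product of $\Omega$ with any letter vanishes, so $T[\hat P^2+\Omega+U^{-1}\Sigma U]=\Omega+\tau$. Theorem~\ref{thm:reduce} and Lemma~\ref{lem:dress} give (\ref{master}).

The $z^j$ coefficient of $\Omega$ is a sum of products of at most $2-j$ generators. Moving $P$ to the right does not increase this number. By Lemma~\ref{lem:dual}, a product contributes to $\la c,\Omega\ra$ only if at least $m$ of its generators are Lie elements. Hence $j\le2-m$. No antisymmetric matrix can occur at $j=2-m$, and at most one can occur at $j=1-m$.
\end{proof}

\subsection{Permutation Sums in the Large $z$ Limit}

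\subsubsection{Upper Bounds}\label{sec:upper}

Let $c\in I^m$. In class (I), Lemma~\ref{lem:ward} gives $\Sigma=0$, so only $\Omega$ remains in (\ref{master}). This proves (\ref{onshell}). In class (II) the only further term is $\tau=\Ord(z^{-1})$. In class (III) all further terms are $\Ord(z^0)$. Thus every entry of (\ref{table}) is an upper bound.

\subsubsection{$\Ord(z^0)$ Terms}

By Theorem~\ref{thm:normal}(a), $\omega$, $\tilde A$ and $W^{-1}FW$ are Lie elements. Applying Lemma~\ref{lem:dual} to (\ref{adjacent}), we find for $m\ge2$
\begin{align}\label{z0}
\M_{\mu\nu}(\alpha_1\sh\cdots\sh\alpha_m)\simeq g_{\mu\nu}\Big[&2\delta_{m,2}\,\la\alpha_1,\tilde A\ra\cdot\la\alpha_2,\tilde A\ra-k_l^2\prod_{j=1}^m\la\alpha_j,W\ra\nonumber\\
&-k_r^2\prod_{j=1}^m\la\alpha_j,W^{-1}\ra\Big]+\Ord(z^{-1}).
\end{align}
For $m=2$ this is the boundary term of a non-adjacent shift. For the sum over all orderings with $n\ge3$ it becomes
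\begin{equation}\label{exIII}
\M_{\mu\nu}(1\sh\cdots\sh n)\simeq-g_{\mu\nu}\big[(-1)^nk_l^2+k_r^2\big]\prod_{i=1}^n\frac{\eta\cdot\epsilon_i}{\eta\cdot k_i}+\Ord(z^{-1}).
\end{equation}

\subsubsection{$\Ord(z^{-1})$ Terms}

Let $q=2\pi+b$ and $J_\eta=\eta\cdot J$. Both $Q$ and $\bar Q$ equal $zq+\Ord(1)$, and $D\cdot J=zJ_\eta+\Ord(1)$. Hence $\Sigma=z^{-1}\sigma+\Ord(z^{-2})$ and $\tau=z^{-1}W^{-1}\sigma W+\Ord(z^{-2})$, with
\[
\sigma_{\mu\nu}=J_\mu q^{-1}A_\nu+A_\mu q^{-1}J_\nu+A_\mu q^{-1}J_\eta\, q^{-1}A_\nu .
\]
Take $c\in I^2$ and expand (\ref{master}) through order $z^{-1}$. By Corollary~\ref{cor:master} and Theorem~\ref{thm:normal}(b), $\Omega$ and $U^{\pm1}$ give only metric and antisymmetric terms. The leading part of $uG\bar u$ is a metric term. What remains is
\begin{align}
\M_{\mu\nu}(c)&\simeq(\text{metric and antisymmetric terms})+z^{-1}\la c,\mathcal E_{\mu\nu}\ra+\Ord(z^{-2}),\nonumber\\
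\mathcal E_{\mu\nu}&=W^{-1}\sigma_{\mu\nu}W-k_l^2A_\mu q^{-1}A_\nu W-k_r^2W^{-1}A_\mu q^{-1}A_\nu .\label{E}
\end{align}

To contract $\mathcal E$ with $\eta$, we introduce a second Wilson line with half the charge. Let $Y$ and $\omega'$ be the $W$ and $\omega$ of Theorem~\ref{thm:normal} for the field $A/2$, so that $qY=2Y\pi+2\omega'$. Together with (\ref{Wdef}) this gives
\begin{align*}
q\,(Y-W)&=bW+2(Y-W)\pi+2(\omega'-\omega),\\
(Y^{-1}-W^{-1})\,q&=W^{-1}b+2\pi(Y^{-1}-W^{-1})+2(\omega'-\omega).
\end{align*}
A factor $\pi$ vanishes at either end of $\la c,\cdot\ra$, and $\omega,\omega'$ vanish when multiplied by another letter. So inside (\ref{E}) we may substitute
\begin{equation}\label{subst}
q^{-1}bW\to Y-W,\qquad W^{-1}b\,q^{-1}\to Y^{-1}-W^{-1}.
\end{equation}
On words of length $n$, (\ref{Wdef}) gives $bW=W^{-1}b=\omega$, and likewise $bY=Y^{-1}b=2\omega'$. Therefore
\begin{equation}
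\la c,\eta^\mu\mathcal E_{\mu\nu}\eta^\nu\ra=\big\la c,\ Y^{-1}J_\eta Y-W^{-1}J_\eta W-(k_l^2+k_r^2)(2\omega'-\omega)\big\ra .
\end{equation}
The right side pairs $c\in I^2$ with a Lie element, so it vanishes. Metric and antisymmetric terms also vanish when contracted with $\eta^\mu\eta^\nu$. This proves (\ref{etaeta}), and with it the bonus relation (\ref{bonus}).

Other components do not cancel. Take $k_l^2=k_r^2=0$ and $c\in I^4$, so that $\la c,\Omega\ra=\Ord(z^{-2})$. Any vector $e$ with $e\cdot\eta=0$ is the limit of the bounded transverse vector $\hat\epsilon_l=e-\zeta\,(e\cdot k_l)/(\zeta\cdot\hat k_l)$, where $\zeta\cdot\eta\neq0$. With $\hat\epsilon_r=\eta$, (\ref{subst}) gives
\begin{equation}\label{mixed}
\M(c)=z^{-1}\big\la c,\ W^{-1}(e\cdot J)(Y-W)+W^{-1}(e\cdot A)\,q^{-1}J_\eta Y\big\ra+\Ord(z^{-2}).
\end{equation}
For $c=1\sh\cdots\sh n$ the letters may be treated as commuting. Then $A=\sum_i\epsilon_it_i$ and $W^{-1}Y=\exp\sum_i t_i\,\eta\cdot\epsilon_i/(2\eta\cdot k_i)$. Let the legs $2,\dots,n$ be on shell, so that $J=J_1t_1$ with $J_1=k_1^2\epsilon_1-(k_1\cdot\epsilon_1)k_1$. If $\eta\cdot J_1=0$, or if $e\cdot\epsilon_i=0$ for all $i$, the second term of (\ref{mixed}) drops out. For every $n\ge4$ we then have
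\begin{equation}\label{exII}
\M(1\sh\cdots\sh n)=\frac{e\cdot J_1}{z}\prod_{i=2}^n\frac{\eta\cdot\epsilon_i}{2\,\eta\cdot k_i}+\Ord(z^{-2}).
\end{equation}
A single off-shell leg, even a transverse one, thus changes the decay of the full permutation sum from $z^{2-n}$ to $z^{-1}$.

\subsection{Optimality for Every Combination}

It remains to exclude further cancellations for special coefficients $c_w$. We do this by factorizing on poles that do not depend on $z$. Given $c$ and two legs $i,j$, merge them into one leg $*$, and define a combination $c'$ on $n-1$ legs by
\[
\la c',x\ra=\la c,\,x|_{t_*=[t_i,t_j]}\ra .
\]
The \emph{null part} of a class is the subset in which every un-shifted momentum is null. In classes (II) and (III) the $\epsilon_i$ remain arbitrary.

\begin{lemma}\label{lem:merge}
Let $n\ge3$. If $\M(c)=\Ord(z^\gamma)$ throughout the null part of a class, then so is $\M(c')$.
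\end{lemma}
\begin{proof}
Fix generic null kinematics for the $n-1$ legs. Split $k_*=k_i+k_j$ with $k_i=xk_*+y$, where $y^2=y\cdot k_*=0$ and $y$ is not proportional to $k_*$. Both $k_i$ and $k_j$ are null. For generic $x$ and small $y$, all conditions (\ref{generic}) for the $n$ legs hold, except that $(k_i+k_j)^2=0$. Indeed, at $y=0$ each new denominator is a polynomial in $x$ which is non-zero at $x=0$ or at $x=1$.

This point is a limit of generic points of the null part. Rescale a third un-shifted momentum $k_h$ by $1+\lambda$, and set $k_i+k_j=k_*-\lambda k_h$. Then $(k_i+k_j)^2=-2\lambda\,k_*\cdot k_h\ne0$. Since $k_i$ and $k_j$ are linearly independent, the implicit function theorem lets us keep both null. In class (I) we continue $\epsilon_i$ and $\epsilon_j$ as transverse vectors. The shifted legs are not changed.

The coefficients of the large $z$ expansion are rational in the un-shifted data, with denominators built from $\eta\cdot k_S$ and $k_S^2$. Multiply each coefficient by $(k_i+k_j)^2$ and let $\lambda\to0$. Only the diagrams in which $i$ and $j$ meet at a cubic vertex survive. By (\ref{eom}) they contain the current $-v\,[t_i,t_j]/(k_i+k_j)^2$, where
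\[
v=\epsilon_j\,\epsilon_i\cdot(k_i+2k_j)-\epsilon_i\,\epsilon_j\cdot(k_j+2k_i)+(k_i-k_j)\,\epsilon_i\cdot\epsilon_j .
\]
Hence $\M(c')=\Ord(z^\gamma)$ for $\epsilon_*=v$.

It remains to show that these $v$ span all allowed $\epsilon_*$. Choose $\epsilon_i$ with $\epsilon_i\cdot k_i=0$ and $\epsilon_i\cdot k_j=\frac12$. The transverse choice $\epsilon_j=k_i$ gives $v=k_i$. As $x$ and $y$ vary, these vectors span $k_*^\perp$, because $d\ge4$. This settles class (I). In the other classes we may also take $\epsilon_j\cdot k_j\ne0$. Then $k_*\cdot v=\frac12\epsilon_j\cdot k_j\ne0$, which supplies the missing direction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $c\ne0$ have depth $m$. Its exponent is $2-m$ in class (I), $\max(2-m,-1)$ in class (II), and $\max(2-m,0)$ in class (III).
\end{theorem}
\begin{proof}
The upper bounds were proved in Section~\ref{sec:upper}. We show that they are attained.

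{\bf Step 1.} By Lemma~\ref{lem:dual} there are letters or nested commutators $\ell_1,\dots,\ell_m$ with $\la c,\ell_1\cdots\ell_m\ra\ne0$. Merge the two legs of an innermost commutator, and repeat.

If $m\ge2$, we arrive at a combination $c''$ on $m$ legs with $\la c'',t_1\cdots t_m\ra\ne0$. The substitutions send Lie elements to Lie elements, so $c''$ annihilates $\mathcal U_{m-1}$. Hence $c''$ is a non-zero multiple of $1\sh\cdots\sh m$. If $m=1$, we stop at two legs, where $\la c'',[t_1,t_2]\ra\ne0$. Then $c''$ is a non-zero multiple of the word $12$ plus a multiple of $1\sh2$. By Lemma~\ref{lem:merge}, it suffices to show that $c''$ attains the stated power somewhere in the null part of each class.

{\bf Step 2.} For class (I), take four dimensional kinematics with $\eta=\lambda_l\tilde\lambda_r$, so that $\hat\lambda_r=\lambda_r+z\lambda_l$ and $\hat{\tilde\lambda}_l=\tilde\lambda_l-z\tilde\lambda_r$. Choose the constant vectors $\hat\epsilon_l=\lambda_l\tilde\xi$ and $\hat\epsilon_r=\xi\tilde\lambda_r$, with generic spinors $\xi,\tilde\xi$. Give leg 1 negative helicity and the other un-shifted legs positive helicity. The Parke-Taylor formula \cite{PT,BG} gives
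\[
\M(l,w,r)\propto\frac{[\hat l\,\tilde\xi]\,\la\xi\,\hat r\ra\,\la l\,1\ra^4}{\la l\,w_1\ra\la w_1w_2\ra\cdots\la w_{|w|}\,\hat r\ra\la r\,l\ra},
\]
which grows exactly as $z$. For $m\ge2$ legs, the eikonal identity
\[
\sum_w\frac1{\la l\,w_1\ra\cdots\la w_m\,\hat r\ra}=\frac{\la l\,r\ra^{m-1}}{\prod_{i=1}^m\la l\,i\ra\la i\,\hat r\ra}
\]
shows that $\M(1\sh\cdots\sh m)$ behaves exactly as $z^{2-m}$. This settles class (I) for all $m$, including $m=1$. Class (I) is contained in the others, so it also settles class (II) for $m\le3$ and class (III) for $m\le2$.

{\bf Step 3.} For class (II) with $m\ge4$, use (\ref{exII}) with all $k_i$ null and $e$ generic in $\eta^\perp$. For $i\ge2$, choose $\epsilon_i$ orthogonal to $e$ and $k_i$ but not to $\eta$. This is possible because $\eta$ is not in the span of $e$ and $k_i$. Choose $\epsilon_1$ orthogonal to $e$ but not to $k_1$. Then $e\cdot J_1=-(k_1\cdot\epsilon_1)(e\cdot k_1)\ne0$, and the $z^{-1}$ term is non-zero.

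For class (III) with $m\ge3$, use (\ref{exIII}) with on-shell un-shifted legs, $\eta\cdot\epsilon_i\ne0$ and $k_r^2=0\ne k_l^2$. Let $\hat\epsilon_l$ and $\hat\epsilon_r$ both tend to a vector $e\in\eta^\perp$ with $e^2\ne0$. Then the $z^0$ term is non-zero.
\end{proof}

\section{Conclusion}

In this article we have determined the boundary behavior of every constant linear combination of color ordered tree amplitudes in Feynman gauge, on shell and off shell. The results rest on the exact formula (\ref{master}). Its first term gains one power of $1/z$ for each additional shuffled block, for arbitrary kinematics. Its other terms are proportional to $J$, $k_l^2$ or $k_r^2$ and vanish on shell.

On shell, the $m$-fold shuffles span exactly the sums that behave as $z^{2-m}$ or better. This contains the results of \cite{BI,DFF1,DFF2} and completes the list. Off shell, the improvement stops at $z^{-1}$ if the shifted legs are kept on shell, and at $z^0$ otherwise. So the extension of the permutation sum theorem suggested in \cite{ZC} holds to all orders for the reduced vertices with on-shell shifted legs, but fails for the full off-shell amplitudes. The component along the shift vector nevertheless decays as $z^{-2}$ under every non-adjacent shift, which gives the off-shell relation (\ref{bonus}).

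Our analysis is restricted to tree level, and the off-shell statements are specific to Feynman gauge. It was conjectured in \cite{ZC} that the off-shell terms at order $z^{-1}$ cancel against ghosts inside loops. We have not proved this. The fact that these terms propagate with the Faddeev-Popov operator in (\ref{Sigma}) gives a concrete starting point for that question.

\begin{thebibliography}{99}
\bibitem{BCF} R.~Britto, F.~Cachazo and B.~Feng, Nucl.\ Phys.\ B {\bf 715}, 499 (2005), hep-th/0412308.
\bibitem{BCFW} R.~Britto, F.~Cachazo, B.~Feng and E.~Witten, Phys.\ Rev.\ Lett.\ {\bf 94}, 181602 (2005), hep-th/0501052.
\bibitem{BCJ} Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, Phys.\ Rev.\ D {\bf 78}, 085011 (2008), arXiv:0805.3993.
\bibitem{FHJ} B.~Feng, R.~Huang and Y.~Jia, Phys.\ Lett.\ B {\bf 695}, 350 (2011), arXiv:1004.3417.
\bibitem{AHK} N.~Arkani-Hamed and J.~Kaplan, JHEP {\bf 04}, 076 (2008), arXiv:0801.2385.
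\bibitem{JinFeng} Q.~Jin and B.~Feng, ``Boundary Operators of BCFW Recursion Relation,'' arXiv:1507.00463.
\bibitem{HJL} R.~Huang, Q.~Jin and Y.~Li, ``Wilson Lines and Boundary Operators of BCFW Shifts,'' arXiv:2210.07025.
\bibitem{BI} R.~H.~Boels and R.~S.~Isermann, ``New relations for scattering amplitudes in Yang-Mills theory at loop level,'' arXiv:1109.5888; ``Yang-Mills amplitude relations at loop level from non-adjacent BCFW shifts,'' arXiv:1110.4462.
\bibitem{DFF1} Y.-J.~Du, B.~Feng and C.-H.~Fu, ``Note on Permutation Sum of Color-ordered Gluon Amplitudes,'' arXiv:1110.4683.
\bibitem{DFF2} Y.-J.~Du, B.~Feng and C.-H.~Fu, ``Note on Cyclic Sum and Combination Sum of Color-ordered Gluon Amplitudes,'' arXiv:1111.5691.
\bibitem{BI2} R.~H.~Boels and R.~S.~Isermann, ``On powercounting in perturbative quantum gravity theories through color-kinematic duality,'' arXiv:1212.3473.
\bibitem{Rodina} L.~Rodina, Phys.\ Rev.\ Lett.\ {\bf 134}, 031601 (2025), arXiv:2406.04234.
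\bibitem{LiRodina} Y.~Li and L.~Rodina, ``Cosmological Wavefunctions as Amplitudes: Dual Shuffle Factorization and Uniqueness from New Hidden Zeros,'' arXiv:2604.01133.
\bibitem{Gelis} F.~Gelis, ``Gluon production in the Color Glass Condensate from BCFW recursion,'' arXiv:2605.02299.
\bibitem{ZC} Y.~Zhang and G.~Chen, ``Boundary Behaviors for General Off-shell Amplitudes in Yang-Mills Theory,'' arXiv:1302.2732.
\bibitem{KK} R.~Kleiss and H.~Kuijf, Nucl.\ Phys.\ B {\bf 312}, 616 (1989).
\bibitem{BG} F.~A.~Berends and W.~T.~Giele, Nucl.\ Phys.\ B {\bf 306}, 759 (1988).
\bibitem{MS} S.~Mizera and B.~Skrzypek, JHEP {\bf 10}, 018 (2018), arXiv:1809.02096.
\bibitem{Reutenauer} C.~Reutenauer, \emph{Free Lie Algebras} (Oxford University Press, 1993).
\bibitem{SW} J.~R.~Schrieffer and P.~A.~Wolff, Phys.\ Rev.\ {\bf 149}, 491 (1966).
\bibitem{LamLiu} C.~S.~Lam and K.~F.~Liu, ``A Multiple Commutator Formula for the Sum of Feynman Diagrams,'' hep-ph/9604337; ``Consistency of the Baryon-Multimeson Amplitudes for Large-$N_c$ QCD,'' hep-ph/9704235.
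\bibitem{KKKL} J.-H.~Kim, J.-W.~Kim, S.~Kim and S.~Lee, JHEP {\bf 01}, 111 (2025), arXiv:2410.22988.
\bibitem{PT} S.~J.~Parke and T.~R.~Taylor, Phys.\ Rev.\ Lett.\ {\bf 56}, 2459 (1986).
\end{thebibliography}

\end{document}
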